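\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem*{mainres}{Main Results}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\hC}{\widehat{\mathcal C}(G,L)}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{The Diameter of List Colouring Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a connected non-complete graph with $n$ vertices and maximum degree at least~$3$, in which each vertex $v$ has a list of at least $\deg(v)+1$ colours. Cambie, Cames van Batenburg, Cranston, van den Heuvel, and Kang showed that any two unfrozen colourings are joined by $O(n^2)$ single vertex recolourings. We determine this diameter up to an absolute constant factor, for every such graph and every choice of lists. It is $\Theta(n+\sum_P|V(P)|^2)$, summed over the maximal paths of degree-$2$ vertices that share a list of size~$3$. This proves their diameter conjecture and answers a question of Bousquet, Feuilloley, Heinrich, and Rabie. The same holds for correspondence colouring, except precisely for cliques with at most one leaf attached to each vertex.

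As the list sizes grow, the diameter is at most $(2+o(1))n$. Unless some clique is almost as large as the list of one of its vertices, it is at most $(\frac32+o(1))n$, which is sharp. We also show that the proportion of frozen colourings tends to $0$ without any restriction on the degrees.
\end{abstract}

\section{Introduction}

If each vertex of a graph has more colours to choose from than it has neighbours, then a greedy procedure finds a proper colouring. Apart from those in which no vertex can move, such colourings can usually be turned into one another by changing one vertex at a time. How many changes does this take? We show that a bounded number per vertex is enough, and that long paths of degree-$2$ vertices are the only obstruction.

We begin with some definitions. A (correspondence) \emph{cover} $L$ of a graph $G$ consists of a finite list $L(v)$ of colours for each vertex $v$, and a matching between $L(u)$ and $L(v)$ for each edge $uv$; see~\cite{DP}. Matched colours \emph{conflict}. A \emph{colouring} picks a colour from each list so that no two conflict. A \emph{list-assignment} is the special case in which colours on adjacent vertices conflict exactly when they are equal. We call $L$ a \emph{$+1$-cover} if $|L(v)|\ge\deg(v)+1$ for all $v$, and we say that $v$ has \emph{slack} if $|L(v)|\ge\deg(v)+2$.

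A \emph{step} changes the colour of one vertex and produces another colouring. A vertex is \emph{frozen} if no step can change it, and a colouring is frozen if all vertices are. The graph $\hC$ has the unfrozen colourings as its vertices and the steps as its edges.

Consider the subgraph of $G$ formed by the vertices of degree $2$ with exactly three colours, and those edges between them that carry a perfect matching (for a list-assignment, those joining equal lists). Its components are the \emph{threads}, and we put
\[T(G,L):=\sum_{\text{threads }P}|V(P)|^2 .\]
A \emph{spiked clique} is a complete graph with at most one leaf attached to each vertex; complete graphs are included. All constants implicit in $O$, $\Omega$ and $\Theta$ are absolute.

\begin{mainres}
Let $G$ be a connected graph with $n$ vertices and maximum degree $\Delta$, and let $L$ be a $+1$-cover of $G$.
\begin{enumerate}
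\item[\rm1.] {\rm(\textbf{Main Theorem})} The graph $\hC$ is connected and has diameter $\Theta(n+T(G,L))$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $L$ is a list-assignment, $\Delta\ge3$, and $G$ is not complete;
\item[\rm(b)] $\Delta\ge3$ and $G$ is not a spiked clique;
\item[\rm(c)] some vertex has slack.
\end{enumerate}
Every spiked clique with $\Delta\ge3$ has a $+1$-cover for which $\hC$ is disconnected.
\item[\rm2.] {\rm(\textbf{Large List Theorem})} For every $\eps>0$ there is a $k$, depending only on $\eps$, such that if $L$ is a list-assignment whose lists all have size at least $k$, then
\[\diam\hC\le(\tfrac32+\eps)n+\tfrac12q\le(2+\eps)n .\]
Here $q$ counts the vertices $v$ that lie in a clique of order at least $(1-\eps)|L(v)|$.
\item[\rm3.] {\rm(\textbf{Counting Theorem})} If $G$ is not complete, then the proportion of colourings that are frozen is at most $\min\{2/(\Delta+2),\,2^{-n/(2\Delta)}\}$. In particular, it is $O((\log n)/n)$.
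\end{enumerate}
\end{mainres}

The constant $\frac32$ cannot be lowered, and both bounds in the Counting Theorem have the right order (of the value and of the exponent, respectively); see Section~\ref{sec:sharp}. We do not know whether the term $\frac12q$ is needed.

\medskip
Feghali, Johnson, and Paulusma~\cite{FJP} proved that the unfrozen $(\Delta+1)$-colourings of a connected graph with $\Delta\ge3$ form a single component, of diameter $O(n^2)$. Bousquet, Feuilloley, Heinrich, and Rabie~\cite{BFHR} obtained the bound $\Delta^{O(\Delta)}n$, and asked whether the dependence on $\Delta$ can be removed. Lists of size at least $4$ leave no threads, so the Main Theorem shows that it can.

The work closest to ours is the following extension to lists.

\begin{theorem}[Cambie, Cames van Batenburg, Cranston, van den Heuvel, and Kang~\cite{CCCHK}]
For a connected graph $G$ and a list-assignment $L$ that is a $+1$-cover, $\hC$ is connected with diameter $O(n^2)$, provided $\Delta\ge3$ or some vertex has slack.
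\end{theorem}

Those authors also proved the bound $3n/2+2$ for complete graphs. They sketched a bound of $O(|E(G)|)$ when the minimum degree is at least $3$ and some vertex has slack. They conjectured a diameter of $O(n)$ for minimum degree at least $3$, and of $O((t+1)n)$ when no path of degree-$2$ vertices is longer than $t$. In the latter case $T(G,L)\le(t+1)n$, so the Main Theorem proves every part of this conjecture. They further found covers of complete graphs for which $\hC$ is disconnected. This led them to ask for the right diameter bound for covers with a slack vertex, and whether their theorem extends to covers apart from identifiable exceptional graphs. Cases (c) and (b) answer these two questions.

When \emph{every} vertex has slack, Cambie, Cames van Batenburg, and Cranston~\cite{CCC} proved the bound $2n-1$ for list-assignments, and conjectured $3n/2$ for $(\Delta+2)$-colourings. Cames van Batenburg~\cite{CvB} recently disproved their finer conjectures involving the matching number, and proved the bound $3n/2$ for bipartite graphs. The Large List Theorem asymptotically matches the bound $2n-1$ with one colour fewer. For clique number below $(1-\eps)\Delta$ it gives the conjectured constant $\frac32$ as $\Delta\to\infty$, which appears to be new even with $\Delta+2$ colours.

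For the proportion of frozen colourings, the earlier bounds were $2^{-n/\Delta^4}$ for lists~\cite{CCCHK}, and $(6/7)^{n/(\Delta+1)}$ for $(\Delta+1)$-colourings, by Bonamy, Bousquet, and Perarnau~\cite{BBP}. They tend to $0$ when $\Delta=o(n^{1/4})$ and $\Delta=o(n)$, respectively. The Counting Theorem improves both, and confirms the suggestion in~\cite{BBP} that no condition on $\Delta$ is needed.

\subsection{Proof Ideas}

We work from both ends. Given two colourings and any vertex $v$, the pigeonhole principle supplies a colour that $v$ can receive in both at the price of changing one neighbour. A count of this kind is used for covers in~\cite{CCC}. It lets us settle the vertices in any order we like, so we follow a depth-first search and carry an unfrozen vertex along with us, by the pushing technique of~\cite{FJP,BFHR,CCCHK}.

The change that is needed near $v$ may be impossible using unsettled vertices alone. We therefore borrow a nearby set of at most five vertices, called a hub, and return it with its colours restored. This costs $O(1)$ steps per vertex, except along threads.

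One consequence is that any $o(n)$ vertices can be changed in $o(n)$ steps when the lists are large. We spend this freedom on giving linear slack to almost all vertices outside large cliques. Those vertices are then recoloured following a random order on the colours, so that half of them move once and half move twice.

\subsection{Organisation}

Section~\ref{sec:basic} collects the basic moves. Connectedness is proved in Section~\ref{sec:conn}, and the diameter is determined in Section~\ref{sec:main}. Sections~\ref{sec:large} and~\ref{sec:frozen} contain the proofs of the Large List Theorem and the Counting Theorem. Section~\ref{sec:sharp} gives examples, including the covers of spiked cliques, and some questions. The proofs do not depend on the results quoted above.

\section{Basic Recolouring Moves}\label{sec:basic}

From now on all covers are $+1$-covers. Hence every partial colouring extends greedily to a colouring. Two colourings are \emph{equivalent} if they are joined by a sequence of steps, and $\dist$ is the least length of such a sequence.

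A neighbour of $v$ \emph{blocks} a colour in $L(v)$ if its own colour conflicts with it. Colours without blockers are \emph{available}. A vertex is frozen exactly when it has no slack and each neighbour blocks a different colour.

Fixing the colours outside a set $W$, and deleting the colours they block, leaves the \emph{residual} cover of $G[W]$. This is again a $+1$-cover, and it is a list-assignment if $L$ is. Vertices with slack keep their slack, and a vertex of $W$ is frozen in the residual cover if and only if it is frozen in $G$. We pass to residual covers without comment.

\begin{obs}\label{obs}
\begin{enumerate}
\item[\rm(i)] If $x$ is frozen, then changing exactly one neighbour of $x$ unfreezes it.
\item[\rm(ii)] {\rm(Pushing)} If a path $P$ starts at an unfrozen vertex, then its last vertex $v$ can be unfrozen in at most $|E(P)|$ steps, all on $P-v$.
\item[\rm(iii)] {\rm(Stepping aside)} Each neighbour $x$ of $v$ has a colour, other than its current one, that no vertex except possibly $v$ blocks. If $v$ is unfrozen, then $x$ can be given any such colour, after recolouring $v$ if necessary.
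\end{enumerate}
\end{obs}

\begin{proof}
In (i), the colour previously blocked by that neighbour becomes available. For (ii), repeatedly recolour the last unfrozen vertex of $P$. For (iii), note that the neighbours of $x$ other than $v$ block at most $|L(x)|-2$ colours.
\end{proof}

\begin{lem}\label{agree}
Let $\alpha,\beta$ be colourings with $\alpha(v)\ne\beta(v)$.
\begin{enumerate}
\item[\rm(i)] There are colourings $\alpha',\beta'$ with $\alpha'(v)=\beta'(v)$ that differ from $\alpha,\beta$ only at $v$ and at most one neighbour $x$ of $v$, where $\alpha(x)\ne\beta(x)$.
\item[\rm(ii)] If $v$ is unfrozen in both $\alpha$ and $\beta$, then such $\alpha',\beta'$ can be reached in at most four steps in total.
\end{enumerate}
\end{lem}

\begin{proof}
As $2\deg(v)<2|L(v)|$, some $c\in L(v)$ has at most one blocker in $\alpha$ and $\beta$ together. If there is one, call it $x$; then $\alpha(x)\ne\beta(x)$. For (i), give $v$ the colour $c$ and recolour $x$ greedily. For (ii), first recolour $x$ by letting $v$ step aside, and then give $v$ the colour $c$ in both colourings.
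\end{proof}

The next statement is the Key Lemma of~\cite{CCCHK}, where it is remarked that it extends to covers.

\begin{lem}\label{key}
If $G$ is connected and some vertex $w$ has slack, then any two colourings are at distance $O(n^2)$.
\end{lem}

\begin{proof}
Let $v$ be farthest from $w$. Since $w$ is always unfrozen, pushing unfreezes $v$ in both colourings. Apply Lemma~\ref{agree}(ii), and continue by induction on $G-v$.
\end{proof}

\section{Proof of Connectedness}\label{sec:conn}

We call $(G,L)$ \emph{good} if all its unfrozen colourings are equivalent, and we call $G$ good if this holds for all $+1$-covers. When proving that a connected graph is good, Lemma~\ref{key} lets us assume that no vertex has slack.

Take a triangle containing a vertex $v$, and attach a path $vyw$ with two new vertices. This graph is the \emph{hammer}. Adding the edge $wv$ gives the \emph{bowtie}, and joining $w$ to another vertex of the triangle instead gives the \emph{house}. A \emph{core} is an induced copy of one of these three graphs, of the claw $K_{1,3}$, or of the diamond $K_4-e$. The \emph{paw} is a triangle with one leaf attached.

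\begin{lem}\label{structure}
If $G$ is connected and not a spiked clique, and $\deg(u)\ge3$, then some core meets $N[u]$.
\end{lem}

\begin{proof}
If $N(u)$ is independent, we have a claw. Otherwise $u$ lies in a maximal clique $Q$ with $|Q|\ge3$. A vertex outside $Q$ with two neighbours in $Q$ gives a diamond, so assume there is none. A path $vyw$ with $v\in Q$ and $y,w\notin Q$ now gives a hammer, bowtie or house. If there is no such path, then all vertices outside $Q$ are leaves attached to $Q$. Two of them have the same neighbour, which gives a claw.
\end{proof}

\subsection{Some Simple Cases}

\begin{lem}\label{P3}
The path $avb$ is good, and for every $+1$-cover it has a colouring in which $v$ is unfrozen.
\end{lem}

\begin{proof}
We may assume $|L(v)|=3$. Since $a$ and $b$ have at least four colours in total, one of these conflicts with nothing, or a colour of $a$ and a colour of $b$ conflict with the same colour of $v$. This gives the second statement. For the first, push so that $v$ is unfrozen in both $\alpha$ and $\beta$. By stepping aside, give $a$ the colour $\beta(a)$ in $\alpha$, and give $b$ the colour $\alpha(b)$ in $\beta$. The results differ at most at $v$.
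\end{proof}

For list-assignments, a lemma like the next one appears in~\cite{CCCHK}. For covers we need an extra condition on the common neighbours.

\begin{lem}\label{anchor}
Let $G$ be connected, let $va\in E(G)$, and let $s\in L(v)$ conflict with no colour of $a$. Suppose that $v$ and $a$ have at most one common neighbour, and that any such neighbour is adjacent to all other vertices of $N[v]$.
\begin{enumerate}
\item[\rm(i)] Every unfrozen colouring is equivalent to one that gives $v$ the colour $s$.
\item[\rm(ii)] If also every component of $G-v$ avoiding $a$ is a single vertex, then $(G,L)$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $s$ is never available at $v$ in some equivalence class of unfrozen colourings. Within this class,
\begin{equation}\label{star}
\text{if $s$ has exactly one blocker, then this blocker, $v$, and $a$ are all frozen.}
\end{equation}
Indeed, an unfrozen blocker could be recoloured, an unfrozen $v$ could step aside for it, and recolouring $a$ (which never blocks $s$) would unfreeze $v$.

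Push to unfreeze $v$; now $s$ has at least two blockers. While this is so, $v$ is unfrozen and can step aside to remove one of them. So we reach a colouring $\gamma$ with exactly two blockers $x,y$. By hypothesis we can name them so that $ay\notin E(G)$, and so that $ax\in E(G)$ implies $xy\in E(G)$.

Form $\gamma_1$ from $\gamma$ by giving $y$ a new colour. Form $\gamma_2$ from $\gamma$ by first giving $a$ a new colour, and then giving $y$ the colour $\gamma_1(y)$. Each time $v$ steps aside if necessary. By \eqref{star}, the vertices $x,v,a$ are frozen in both $\gamma_1$ and $\gamma_2$. These two colourings differ at $a$ and can otherwise differ only at $v$. As $a$ is frozen, they do differ at $v$. Since $x$ is frozen in both, Observation~\ref{obs}(i) gives $ax\in E(G)$, and so $xy\in E(G)$.

In $\gamma_1$, return $y$ to $\gamma(y)$. This is allowed, since $\gamma(y)$ conflicts in $L(v)$ only with $s$. It unfreezes $x$ and leaves $a$ frozen. Now recolour $x$. Then $y$ is the only blocker and $a$ is unfrozen, contrary to \eqref{star}. This proves (i).

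While $v$ has colour $s$, the vertex $a$ has slack in $G-v$. So (ii) follows from (i) and Lemma~\ref{key}.
\end{proof}

If no vertex has slack, then a suitable $s$ exists whenever $\deg(v)>\deg(a)$.

\begin{lem}\label{cores}
The claw, diamond, house, hammer, and bowtie are good.
\end{lem}

\begin{proof}
For the first three, apply Lemma~\ref{anchor}(ii) with $\deg(v)=3>\deg(a)$. In the house, take $va$ to lie in no triangle.

\textbf{The hammer.} Let the triangle be $vax$ and the path be $vyw$. Choose $j,s\in L(v)$ such that $j$ conflicts with no colour of $y$, and $s$ conflicts with no colour of $a$. By Lemma~\ref{anchor}(i) we can give $v$ the colour $j$. By Lemma~\ref{key}, the pair $y,w$ can be recoloured freely while $v$ has colour $j$, and the pair $a,x$ while $v$ has colour $s$. So assume $s\ne j$.

With $v$ coloured $j$, choose a colour for $y$ that does not block $s$, such that $a$ and $y$ together block at most one colour of $v$. This is possible, because either some colour of $y$ blocks nothing in $L(v)$, or $L(y)$ is matched onto $L(v)\setminus\{j\}$. Now $v$ is unfrozen and only $x$ can block $s$, so we can give $v$ the colour $s$. Recolour $a,x$ with a pair of colours, fixed in advance, that blocks neither $s$ nor $j$; one is found by choosing for $x$ first. Return $v$ to $j$, and recolour $y,w$ with a fixed pair. Thus all unfrozen colourings are equivalent to one fixed colouring.

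\textbf{The bowtie.} Let the triangles be $vax$ and $vby$. By Lemma~\ref{anchor}(ii), we may assume that the matchings on $ax$ and $by$ are perfect. The colourings of each of these edges form a $6$-cycle under recolouring, so we identify the colourings of $G-v$ with the points of $\mathbb Z_6^2$. Call a point \emph{loose} if it leaves two colours available at $v$. By pushing, it suffices to show that all loose points are equivalent. By stepping aside, this holds for loose points at $\ell_1$-distance at most $2$.

A \emph{square} is a set $\{i,i+1\}\times\{j,j+1\}$; it arises by fixing one colour on each of $ax$ and $by$. By Lemma~\ref{P3}, every square contains a loose point. A point is loose because of one colour that blocks nothing, or two that block the same colour. So every loose point lies in an entirely loose row, column, or square.

If not all loose points are equivalent, then two squares sharing a side contain inequivalent ones. By symmetry, $(0,0)$ and $(2,1)$ are inequivalent and are the only loose points in $\{0,1,2\}\times\{0,1\}$. Then the square $\{2,3\}\times\{1,2\}$ is entirely loose. Hence $(0,2)$ is not loose, being at distance $2$ from both $(0,0)$ and $(2,2)$. Considering the square $\{0,1\}\times\{1,2\}$ shows that $(1,2)$ is loose, and so all of $\{1,2\}\times\{2,3\}$ is loose. Thus $(1,3)$ is loose and equivalent to $(2,1)$. By the symmetry $(i,j)\mapsto(2-i,1-j)$, the adjacent point $(1,4)$ is loose and equivalent to $(0,0)$, a contradiction.
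\end{proof}

\subsection{Larger Graphs}

\begin{lem}\label{glue}
A connected graph $G$ is good if one of the following holds.
\begin{enumerate}
\item[\rm(i)] $G-w_1$ and $G-w_2$ are connected and good, where $w_1\ne w_2$, and $G-w_1-w_2$ has an induced $P_3$.
\item[\rm(ii)] $G-w$ is connected and good, and $G-N[w]$ has an induced $P_3$.
\end{enumerate}
The same is true if only list-assignments are considered throughout.
\end{lem}

\begin{proof}
Let $J$ be the induced $P_3$. By pushing, we need only consider colourings with an unfrozen vertex in $J$. By Lemma~\ref{P3}, every partial colouring that leaves $J$ uncoloured extends to one of these.

In (i), two such colourings are equivalent if they agree on $w_1$ or on $w_2$. Any two non-conflicting pairs of colours for $w_1,w_2$ are linked by changing one colour at a time; if $w_1w_2\in E(G)$, this is Lemma~\ref{key} for that edge with its full lists.

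In (ii), two such colourings are equivalent if they agree on $w$. Given $c,c'\in L(w)$, colour $G-w-J$ greedily in order of decreasing distance from $J$ in $G-w$, blocking neither $c$ nor $c'$. This succeeds because each vertex has an uncoloured neighbour other than $w$ at its turn. Extend to $J$ with an unfrozen vertex. Now $w$ can change from $c$ to $c'$ in one step.
\end{proof}

\begin{theorem}\label{good}
Let $G$ be connected. If $G$ contains a core, then it is good. If $G$ contains an induced paw and $L$ is a list-assignment, then $(G,L)$ is good.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $K$ be a smallest core. By Lemma~\ref{cores} we assume $G\ne K$. Contract $K$, and take a breadth-first tree rooted at the new vertex. If it has two non-root leaves, apply Lemma~\ref{glue}(i). If it is a path of length at least $2$ from the root, apply Lemma~\ref{glue}(ii). So $G$ consists of $K$ and one further vertex $u$.

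\textbf{Case 1: $|K|=4$ and $\Delta=3$.} Let $v$ be a vertex of degree $3$ in $K$. If $K$ is a claw, apply Lemma~\ref{anchor}(ii) to $v$ and a neighbour of $u$. Otherwise, let $a,b$ be the non-adjacent vertices of the diamond $K$. If $u$ misses one of them, say $a$, apply Lemma~\ref{anchor}(ii) to $(v,a)$. If not, apply it to $(a,u)$.

\textbf{Case 2: $|K|=4$ and $\Delta=4$.} Delete a vertex of degree $4$ to get a graph $F$ on four vertices. Since $G$ has a claw or diamond, $F$ is not $K_4$, $K_3+K_1$, or $2K_2$. If $F$ is $P_4$ or a paw, let $a$ be a leaf of $F$ with neighbour $z$, and apply Lemma~\ref{anchor}(ii) to $(z,a)$. Each of the six remaining graphs $F$ has two non-adjacent vertices with the same neighbours. Let $w_1,w_2$ be the other two vertices of $F$. Each $G-w_i$ is a claw or diamond, so Lemma~\ref{glue}(i) applies.

\textbf{Case 3: $|K|=5$.} Now $G$ has no induced claw or diamond. Name $v,y,w$ as in the definition of $K$. The vertex $u$ has $0$, $1$, or $3$ neighbours in the triangle. If it has $3$, then $y$ and $w$ each have at most one neighbour in the resulting $4$-clique. So Lemma~\ref{glue}(i) applies to two vertices of this clique that are adjacent to neither. Assume instead that $u$ has at most one. If $uy\in E(G)$, then $G-w$ is a core, and Lemma~\ref{glue}(i) applies to $u,w$. If $uy\notin E(G)$, then $uv\notin E(G)$, as there is no claw. So $y$, $v$, and another vertex of the triangle induce a $P_3$ in $G-N[u]$, and Lemma~\ref{glue}(ii) applies.

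For the second statement, by Lemma~\ref{structure} we may assume that $G$ is a spiked clique. The same reduction, with $K$ a paw, leaves three graphs. In the paw itself, let $vax$ be the triangle, with $\deg(v)=3$. If $L(a)\ne L(x)$, use Lemma~\ref{anchor}(ii). Otherwise only the leaf can block a colour $s\in L(v)\setminus L(a)$, so after unfreezing $v$ we can give it the colour $s$. In a triangle with two leaves, let $v$ and $a$ have degrees $3$ and $2$, and take $s\in L(v)\setminus L(a)$. Unfreeze $v$ and use the paw $N[v]$ to give $v$ the colour $s$; such colourings have $a$ unfrozen. In both graphs we finish as in Lemma~\ref{anchor}(ii). For $K_4$ with one leaf, apply Lemma~\ref{glue}(i) to two vertices of degree $3$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Throughout this section, $(G,L)$ satisfies (a), (b), or (c) of the Main Theorem. In particular, every thread is an induced path. A \emph{hub} is any of the following vertex sets:
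\begin{itemize}
\item a single vertex with slack;
\item a core, or an induced paw if $L$ is a list-assignment;
\item $N[u]\cup N[u']$, where $u$ and $u'$ are adjacent and lie in different threads.
\end{itemize}
Every hub is connected and has at most five vertices.

\begin{lem}\label{hub}
Let $K$ be a hub.
\begin{enumerate}
\item[\rm(i)] Every colouring of $G-K$ extends to a colouring with an unfrozen vertex in $K$.
\item[\rm(ii)] Let $W\supseteq K$ be connected. Two colourings that agree outside $W$, and each have an unfrozen vertex in $W$, are joined by $O(|W|^2)$ steps inside $W$.
\end{enumerate}
\end{lem}

\begin{proof}
For a hub of the third kind, the matching on $uu'$ is not perfect; let $s\in L(u)$ and $s'\in L(u')$ be unmatched by it. Giving $u$ the colour $s$ makes $u'$ unfrozen, which proves (i). For the other hubs, (i) is trivial or follows from Lemma~\ref{P3}.

We first show that the two colourings in (ii) are equivalent inside $W$. For the first two kinds of hub, use Lemma~\ref{key} or Theorem~\ref{good}. For the third, fix a colouring $\gamma$ of $W$ that uses $s$ and $s'$. By Lemma~\ref{anchor}(i) we can give $u$ the colour $s$. By Lemma~\ref{key} we can then match $\gamma$ on the component of $u'$ in $G[W]-u$, and afterwards on the component of $u$ in $G[W]-u'$. These two components cover $W$.

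It follows that (ii) holds when $|W|\le8$: either Lemma~\ref{key} applies, or $W$ has at most $8^8$ colourings. In general, first push so that $K$ has an unfrozen vertex in each colouring. Let $v\in W\setminus K$ be farthest from $K$ in $G[W]$, and let $p_0\cdots p_d$ be a shortest path from $K$ to $v$. We make the colourings agree at $v$ in $O(d)$ steps, keeping an unfrozen vertex in $K$. Induction on $W-v$ then finishes the proof.

If $d\le2$, take $\alpha',\beta'$ from Lemma~\ref{agree}(i), and modify them on $K$ using (i). We reach these within $K\cup\{p_1,v,x\}$, in $O(1)$ steps.

If $d\ge3$, consider the residual cover on $K\cup\{p_1,p_2\}$. Choose two colours of $p_2$, then a colour of $p_1$ that blocks neither, and extend to $K$ using (i). In $O(1)$ steps we reach this colouring, in which $p_2$ and a vertex of $K$ are both unfrozen. Do this for both colourings, push along $p_2\cdots p_d$, and apply Lemma~\ref{agree}(ii). These last moves change no vertex in or adjacent to $K$.
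\end{proof}

Partition $V(G)$ into \emph{pieces}. Each thread forms a piece together with the leaves of $G$ adjacent to it, and each remaining vertex is a piece by itself. Then $\sum_B|B|^2=O(n+T(G,L))$, summed over the pieces.

\emph{Every piece is within bounded distance of a hub.} Indeed, it contains or is adjacent to a vertex with slack, a vertex of degree at least $3$, or a vertex of another thread adjacent to its own. A vertex of degree at least $3$ is close to a core by Lemma~\ref{structure}, unless $G$ is a spiked clique. In that case $G$ has diameter at most $3$ and contains a hub, by (a) or (c).

\begin{prop}\label{local}
Let $W$ be connected, and let $\alpha,\beta$ agree outside $W$ and each have an unfrozen vertex in $W$. Then $\dist(\alpha,\beta)=O(\sum_B|B|^2)$, summed over the pieces that meet $W$.
\end{prop}

\begin{proof}
Enlarge $W$ to the union of these pieces. Add a hub $B_0$ and a path of bounded length leading to it, regarding each added vertex as a piece. Replace each piece $B$ by the components of $B\setminus B_0$, and regard $B_0$ as a piece. The pieces now partition $W$. Each is connected and within bounded distance of a hub, and each has at most five vertices or is left by at most two edges.

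Contract the pieces, take a spanning tree $\mathcal T$ rooted at $B_0$, and list the pieces in depth-first order as $B_0,\dots,B_m$. Each $W_i:=B_0\cup\dots\cup B_i$ is connected. For $i=m,\dots,0$ we arrange that the two colourings agree outside $W_i$, and that each has an unfrozen vertex in $B_i$. For $i=m$ this is done by pushing.

Suppose it holds for some $i\ge1$. Applying Lemma~\ref{agree}(i) to the vertices of $B_i$ in turn defines colourings $\alpha',\beta'$ that agree outside $W_{i-1}$. They differ from the current ones only on $B_i$ and $O(1)$ of its neighbours. Let $p$ be a vertex adjacent to $B_i$ in the parent piece. If $G[W_{i-1}]$ is not complete, then it has an induced $P_3$ through $p$; call this $J$. Otherwise let $J:=B_0$. By Lemma~\ref{P3} or~\ref{hub}(i), we can modify $\alpha',\beta'$ on $J$ so that each has an unfrozen vertex there.

Some connected set of size $|B_i|+O(1)$ contains $B_i$, $J$, all altered vertices, and a hub. By Lemma~\ref{hub}(ii) we reach $\alpha'$ and $\beta'$ in $O(|B_i|^2)$ steps. This set may include vertices outside $W_i$, but they end with the colours they had before. Finally, push from $J$ to $B_{i-1}$ through the pieces on the path in $\mathcal T$ from the parent of $B_i$ to $B_{i-1}$. This path lies in $W_{i-1}$.

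A piece $B$ lies on at most $\deg_{\mathcal T}(B)$ of these paths. So pushing costs $O(m+\sum_B\deg_{\mathcal T}(B)|B|)=O(|W|)$ steps in all. When $i=0$, we finish by Lemma~\ref{hub}(ii).
\end{proof}

Taking $W=V(G)$ gives connectedness and the upper bound in the Main Theorem. The lower bound adapts the usual height function argument for $3$-colourings of paths; compare~\cite{BJLPP}.

\begin{prop}
We have $\diam\hC=\Omega(n+T(G,L))$.
\end{prop}

\begin{proof}
Fix a hub $K$ of the first or second kind, and an unfrozen colouring $\alpha$. Colour $G-K$ greedily towards $K$, avoiding $\alpha(v)$ at each vertex $v$, and extend by Lemma~\ref{hub}(i). This shows that the diameter is at least $\max\{1,n-5\}$.

From each thread with at least five vertices, remove two vertices at each end. The remaining paths avoid $K$ and are pairwise non-adjacent. On such a path $v_1\cdots v_h$, name the colours by $\mathbb Z_3$ so that equal colours conflict. For a colouring $\gamma$, let $\sigma_i\in\{\pm1\}$ be congruent to $\gamma(v_{i+1})-\gamma(v_i)$. Let $\Phi(\gamma)$ be the sum of $\sum_{i=1}^{h-1}\min\{i,h-i\}\,\sigma_i$ over all these paths.

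A step on a path swaps two consecutive opposite signs, or flips $\sigma_1$ or $\sigma_{h-1}$. So it changes $\Phi$ by at most $2$. By Lemma~\ref{hub}(i), there are unfrozen colourings with all signs $+1$ and with all signs $-1$. Their distance is at least $\sum\lfloor h^2/4\rfloor$. Together with the first bound, this proves the proposition.
\end{proof}

The last assertion of the Main Theorem is Example~\ref{spiked}.

\section{Large Lists}\label{sec:large}

In this section $L$ is a list-assignment, and we write $\ell(v):=|L(v)|$.

\subsection{Lists with Linear Slack}

The look-ahead rule at the end of the next proof is a standard device; see~\cite{BP,CCC2}.

\begin{lem}\label{linear}
For all $\eps,s>0$ there is a $k$ with the following property. If $\ell(v)\ge k$ and $\deg(v)\le(1-s)\ell(v)$ for all $v$, then any two colourings $\alpha,\beta$ of $G$ are at distance at most $(\frac32+\eps)n$.
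\end{lem}

\begin{proof}
Passing to a residual cover keeps the degree condition and leaves lists of size at least $sk$. So we may assume $\alpha(v)\ne\beta(v)$ for all $v$. Take $\tau$ small in terms of $\eps$ and $s$, with $1/\tau$ an integer, and then take $k$ large. Choose $h\in\{1,\dots,1/\tau\}$ uniformly at random and put $r:=\tau^{-2h}$. Place each colour independently and uniformly in one of the \emph{blocks} $1,\dots,r$. Let $i(v)$ and $j(v)$ be the blocks of $\alpha(v)$ and $\beta(v)$.

Suppose $v$ has $i(v)=i<j(v)=j<r$. A neighbour $x$ is a \emph{rival} of $v$ if
\[i(x)=j+1\text{ and }j(x)\ge i,\qquad\text{or}\qquad j(x)=j\text{ and }i(x)\le i .\]
Its \emph{key} is $\alpha(x)$ in the first case and $\beta(x)$ in the second. A key lies in block $j$ or $j+1$, and is neither $\alpha(v)$ nor $\beta(v)$. Call $v$ \emph{overloaded} if it has at least as many rivals as it has colours in block $j+1$. Let $F$ consist of the overloaded vertices and those with $i(v)=j(v)$ or $j(v)=r$.

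We recolour $G-F$ in phases $t=1,\dots,r$. In phase $t$, first each $v$ with $i(v)=t<j(v)$ moves to an available colour in block $j(v)+1$. There is one, since only rivals of $v$ can occupy that block at this time. After these moves no vertex occupies block $t$, so next each $v$ with $j(v)=t$ moves to $\beta(v)$. A vertex moves twice if $i(v)<j(v)$ and once otherwise. Thus the expected number of steps is at most $\frac32n$.

We claim that $\Pr(v\in F)=O(\tau/s^2)$. The probability that $i(v)=j(v)$ or $j(v)=r$ is at most $2\tau$. Write $\ell=\ell(v)$, and let $w(c)$ count the neighbours $x$ with $c\in\{\alpha(x),\beta(x)\}$, so that $\sum_cw(c)\le2\ell$. Call a colour $c\notin\{\alpha(v),\beta(v)\}$ \emph{light} if $w(c)\le\tau\ell/r$, \emph{heavy} if $w(c)\ge\ell/(\tau r)$, and \emph{medium} otherwise. A colour is medium for at most one value of $h$. So the total weight $M$ of the medium colours has $\E M\le2\tau\ell$. Now condition on $r$ and on $i(v)=i<j(v)=j<r$.
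\begin{itemize}
\item There are at most $2\tau r$ heavy colours. So some rival has a heavy key with probability at most $4\tau$.
\item The expected number of rivals with a medium key is at most $2M/r$. It exceeds $s\ell/(5r)$ with probability at most $10M/(s\ell)$, which averages to at most $20\tau/s$.
\item Let $Z$ count the rivals with a light key, and condition also on the blocks of all colours that are not light. A neighbour with two light colours is counted with probability $\frac1r\cdot\frac{r-i+1}r+\frac1r\cdot\frac ir=\frac{r+1}{r^2}$, and any other with probability at most $\frac1r$. Hence $\E Z\le(1-\frac45s)\ell/r$. Each neighbour shares a light colour with at most $2\tau\ell/r$ neighbours, so $\Var Z\le2\tau\ell^2/r^2$. By Chebyshev's inequality, $Z>(1-\frac35s)\ell/r$ with probability $O(\tau/s^2)$.
\item As $k$ is large, $v$ has at least $(1-\frac15s)\ell/r$ colours in block $j+1$, except with probability $\tau$.
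\end{itemize}
Outside these exceptional events $v$ is not overloaded, which proves the claim.

It remains to include $F$. A vertex $v\in F$ always has at least $s\ell(v)$ available colours. Whenever a neighbour outside $F$ is about to take its colour, move $v$ to another available colour that is not taken in the next $\lfloor s\ell(v)\rfloor-2$ moves of such neighbours. These neighbours make at most $2\ell(v)$ moves, so $v$ moves $O(1/s)$ times. At the end, Lemma~\ref{agree}(ii) corrects $F$ in $4|F|$ steps, since every vertex has slack. The expected total is at most $\frac32n+O(\tau/s^3)n$.
\end{proof}

\subsection{Creating Slack}

We now use a sparse--dense decomposition and a random partial colouring, in the manner of Reed~\cite{Reed}; versions for $(\deg+1)$-lists appear in~\cite{AA,HKNT}. Given colourings $\alpha,\beta$, the \emph{cost} of a partial colouring $\phi$ is the number of coloured vertices, plus the number of ordered pairs $(a,x)$ of adjacent vertices with $\phi(a)\in\{\alpha(x),\beta(x)\}$. The \emph{surplus} of an uncoloured vertex is its residual list size minus its number of uncoloured neighbours. Colouring further vertices never decreases it.

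\begin{lem}\label{decomp}
Let $\theta>0$ be small, let $\rho:=\sqrt\theta$ and $s:=\theta^8/8$, and let all lists have size at least $k$, where $k$ is large in terms of $\theta$. For any $\alpha,\beta$ there is a partial colouring $\phi$ of cost $O(\rho n)$ whose uncoloured vertices can be partitioned into sets $R,X,Q_1,\dots,Q_m$ such that
\begin{enumerate}
\item[\rm(i)] $|R|=O(\rho n)$;
\item[\rm(ii)] each $u\in X$ has surplus at least $s\ell(u)$;
\item[\rm(iii)] each $Q_i$ is a non-empty clique, and $\ell(y)\le(1+O(\rho))|Q_i|$ for all $y\in Q_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For a vertex $u$, define
\[\mu_0:=\ell(u)-|N[u]|,\qquad\mu_1:=\sum_{a\in N(u)}\frac{|L(a)\setminus L(u)|}{\ell(a)},\qquad\mu_2:=\sum_{(a,b)}\frac{|L(a)\cap L(b)|}{\ell(a)\ell(b)},\]
where $(a,b)$ runs over the ordered pairs of distinct non-adjacent neighbours of $u$. Call $u$ \emph{dense} if all three are at most $\theta^4\ell(u)$, and \emph{sparse} otherwise.

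\begin{claim}\label{c1}
There are disjoint sets $B_i$, covering all but $O(\theta n)$ dense vertices, and numbers $\ell_i$, such that $|B_i|$, $\ell(a)$, $|N[a]\cap B_i|$, and $|L(a)\cap L(b)|$ all equal $(1\pm O(\theta))\ell_i$ for all $a,b\in B_i$.
\end{claim}

\begin{proof}
Let $u$ be dense and write $\ell=\ell(u)$. For a colour $c$, let $m_c$ be the sum of $1/\ell(a)$ over all $a\in N[u]$ with $c\in L(a)$. Then $\sum_{c\in L(u)}m_c=|N[u]|-\mu_1\ge(1-2\theta^4)\ell$. By the Cauchy--Schwarz inequality,
\[(1-4\theta^4)\ell\le\sum_cm_c^2\le\mu_2+\sum_{a\in N[u]}f(a),\qquad f(a):=\sum_{b\in N[a]\cap N[u]}\frac1{\max\{\ell(a),\ell(b)\}}\le1 .\]
So the non-negative numbers $1-f(a)+|L(a)\setminus L(u)|/\ell(a)$ sum to at most $6\theta^4\ell$ over $N[u]$. Call $a$ \emph{typical for $u$} if its number is at most $\theta^3$. All but $6\theta\ell$ vertices of $N[u]$ are typical. A typical $a$ satisfies
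\[|N[a]\cap N[u]|\ge(1-\theta^3)\ell(a)\quad\text{and}\quad|L(a)\cap L(u)|\ge(1-\theta^3)\ell(a),\]
so $\ell(a)\le(1+\theta)\ell$. Since $f(a)\ge1-\theta^3$, it also has at most $\theta^2\ell(a)$ neighbours $b$ with $\ell(a)<(1-\theta)\ell(b)$.

Let each $a$ send weight $1/\ell(a)$ to each dense $u$ for which it is typical and $\ell(a)<(1-\theta)\ell(u)$. No vertex sends more than $\theta^2$, so at most $\theta n$ vertices receive $\theta$ or more. Call the other dense vertices \emph{central}. For central $u$, let $B(u)$ be the set of typical $a$ with $\ell(a)\ge(1-\theta)\ell(u)$. It omits at most $7\theta\ell(u)$ vertices of $N[u]$, so it satisfies the required estimates with $\ell(u)$ in the role of $\ell_i$.

Let the $B_i$ form a maximal disjoint family of sets $B(u)$. If a central $u$ is not covered, then $B(u)$ shares a vertex $a$ with some $B_i$. Both $N[u]$ and $B_i$ contain all but $O(\theta\ell_i)$ vertices of $N[a]$, so $u$ has at least $\ell_i/2$ neighbours in $B_i$. Only $O(\theta\ell_i|B_i|)$ edges leave $B_i$, so there are $O(\theta|B_i|)$ such $u$ for each $i$.
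\end{proof}

\begin{claim}\label{c2}
There is a partial colouring of cost $O(\theta n)$ under which all but $O(\theta n)$ sparse vertices $u$ are coloured or have surplus at least $s\ell(u)$.
\end{claim}

\begin{proof}
Independently, each vertex $a$ draws, with probability $\theta$, a uniformly random colour from $L(a)$. It keeps this colour unless a neighbour $b$ with $\ell(b)\ge\ell(a)$ draws the same one. The result is a partial colouring of expected cost at most $3\theta n$.

The sums $\sum_{a\in N(u)}1/\ell(a)$ add up to at most $n$, so at most $\theta n$ of them exceed $1/\theta$. Let $u$ be a sparse vertex whose sum is at most $1/\theta$, and write $\ell=\ell(u)$. If $\mu_0>\theta^4\ell$, there is nothing to prove. If $\mu_1>\theta^4\ell$, a \emph{witness} is a neighbour that draws a colour outside $L(u)$. Otherwise $\mu_2>\theta^4\ell$, and a witness is an unordered pair of non-adjacent neighbours that draw the same colour.

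The number $Z$ of witnesses has $\E Z\ge\theta^6\ell/2$ and $\Var Z\le3\E Z$. For pairs, the latter holds because a given witness and colour are joined in expectation by at most one further neighbour of $u$ drawing that colour, and disjoint pairs are independent. Since $k$ is large, $Z\ge\E Z/2$ with probability at least $1-\theta$.

Call a witness \emph{spoiled} if one of its vertices loses its colour, or if it is a pair and more than $1/\theta$ other neighbours of $u$ draw its colour. Given a witness and its colour, this has probability at most $3\theta$. So with probability $1-O(\theta)$ at least $\E Z/4$ witnesses are unspoiled. Each unspoiled single witness adds $1$ to the surplus. So does each colour that carries an unspoiled pair, and a colour carries at most $\theta^{-2}$ of these. Hence the surplus is at least $\theta^2\E Z/4\ge s\ell$. The claim follows by taking expectations.
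\end{proof}

Start from the partial colouring of Claim~\ref{c2}. Ignore each $B_i$ with more than $\rho\ell_i$ coloured vertices; these sets have $O(\rho n)$ vertices in total. In each other $B_i$, take a maximal family of disjoint non-adjacent pairs of uncoloured vertices. If it has fewer than $\theta\ell_i$ pairs, then the other uncoloured vertices of $B_i$ form a clique as in (iii).

Otherwise, take $\lceil\theta\ell_i\rceil$ of the pairs and give each in turn a common colour. At its turn a pair has $O(\rho\ell_i)$ coloured neighbours, so it has at least $\ell_i/2$ choices. These choices would add $O(\ell_i)$ to the cost altogether, so one of them adds $O(1)$. Each pair lies in $N(y)$ for all but $O(\theta\ell_i)$ vertices $y\in B_i$. So all but $O(\theta\ell_i)$ vertices of $B_i$ see at least half of the pairs, and have surplus at least $\theta\ell_i/2$.

Let $X$ be the set of uncoloured vertices outside the cliques that satisfy (ii), and let $R$ contain the rest.
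\end{proof}

\subsection{Proof of the Large List Theorem}

For colourings $\gamma,\gamma'$ of a clique, let $D(\gamma,\gamma')$ be the digraph with an arc $y\to y'$ whenever $y\ne y'$ and $\gamma'(y)=\gamma(y')$. Its components are directed paths and cycles. The following argument is taken from~\cite{CCCHK}.

\begin{lem}\label{clique}
If a clique $Q$ has an unfrozen colouring, then all its colourings are unfrozen, and $\dist(\gamma,\gamma')\le|Q|+z+2$, where $z$ is the number of cycles in $D(\gamma,\gamma')$.
\end{lem}

\begin{proof}
A colouring is unfrozen exactly when the lists contain more than $|Q|$ colours in total. Recolour each path from its sink backwards, using one step per vertex. A cycle with an unfrozen vertex becomes a path after one extra step. If only cycles of frozen vertices remain, move some unfrozen vertex to an unused colour. Its old colour is now available on all these cycles. Handle them one at a time, and then move that vertex back.
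\end{proof}

Now fix $\eps$. Choose $\theta$ small and then $k$ large, with $\rho$ and $s$ as in Lemma~\ref{decomp}. If $n<k/2$, then Lemma~\ref{linear} applies directly. If $G$ is complete, then Lemma~\ref{clique} gives the bound $3n/2+2$. So assume neither is the case. Then Section~\ref{sec:main} applies, and every piece is a single vertex.

Form $G^*$ from $G$ by making all vertices with slack pairwise adjacent. If $W$ is connected in $G^*$, then $G[W]$ is connected or each of its components has a vertex with slack. Applying Proposition~\ref{local} to each component gives the following.
\begin{enumerate}
\item[(A)] If $W$ is connected in $G^*$, then two colourings that agree outside $W$, and each have an unfrozen vertex in $W$, are at distance $O(|W|)$.
\end{enumerate}
Take a maximal set of vertices at pairwise distance at least $3$ in $G^*$. At most one of them has slack, and the others have disjoint closed neighbourhoods of size at least $k$. Joining them by paths of length at most $5$ gives a connected set of size $O(n/k)$ in $G^*$ that is within distance $2$ of every vertex. So any $h$ vertices lie in a connected set of size $O(h+n/k)$ in $G^*$. Using (A), and a traversal of a spanning tree of this set, we get two more facts.
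\begin{enumerate}
\item[(B)] Unfrozen colourings that differ on $h$ vertices are at distance $O(h+n/k)$.
\item[(C)] Any $h$ vertices can be ordered so that consecutive distances in $G^*$ sum to $O(h+n/k)$.
\end{enumerate}

Let $\alpha,\beta$ be unfrozen, and apply Lemma~\ref{decomp}. Then $m\le2n/k$, and $\sum_i|Q_i|\le q$ as $\theta$ is small. Pick $y_i\in Q_i$, and number the cliques so that the $y_i$ are ordered as in (C). Impose $\phi$ on $\alpha$ and on $\beta$, and greedily recolour the vertices that conflict with it. This defines colourings $\alpha_0,\beta_0$ that extend $\phi$ and differ from $\alpha,\beta$ on $O(\rho n)$ vertices.

\textbf{New colourings of the cliques.} For $i=1,\dots,m$ we form $\alpha_i,\beta_i$ from $\alpha_{i-1},\beta_{i-1}$ by changing only $Q_i$. Each $y\in Q_i$ has $O(\rho|Q_i|)$ neighbours outside $Q_i$. So it has $(1-O(\rho))|Q_i|$ colours that neither $\alpha_{i-1}$ nor $\beta_{i-1}$ uses on these neighbours. Give the vertices distinct such colours one at a time, the same in $\alpha_i$ and $\beta_i$, without closing a cycle in $D(\alpha_{i-1},\alpha_i)$ or $D(\beta_{i-1},\beta_i)$. The last condition excludes at most two colours each time. So all but $O(\rho|Q_i|)$ vertices are coloured in this way. Complete $\alpha_i$ and $\beta_i$ greedily and separately. Each of the two digraphs then has $O(\rho|Q_i|)$ cycles.

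\textbf{Reaching these colourings.} Choose an induced $P_3$ through $y_i$. By Lemma~\ref{P3} and pushing, we can change $\alpha_{i-1}$ on it to get a colouring $\gamma_i$ in which $y_i$ is unfrozen. Let $\gamma_i'$ agree with $\gamma_i$ outside $Q_i$ and with $\alpha_i$ on $Q_i$, except that the at most two vertices of $Q_i$ now in conflict are recoloured greedily. These changes add $O(1)$ cycles. By Lemma~\ref{clique}, the colouring $\gamma_i'$ has an unfrozen vertex in $Q_i$, and $\dist(\gamma_i,\gamma_i')\le(1+O(\rho))|Q_i|$.

Both $\gamma_i'$ and $\gamma_{i+1}$ differ from $\alpha_i$ on $O(1)$ vertices, all within distance $2$ of $y_i$ or $y_{i+1}$. By (A), they are at distance $O(1+\dist_{G^*}(y_i,y_{i+1}))$. Together with (B) and (C), this shows that $\sum_i|Q_i|+O(\rho n)$ steps take $\alpha$ to an unfrozen colouring that differs from $\alpha_m$ on $O(\rho n)$ vertices. (If $m=0$, then $\alpha$ itself will do.) The same holds for $\beta$.

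\textbf{The remaining vertices.} Outside $X$, the colourings $\alpha_m$ and $\beta_m$ differ on only $O(\rho n)$ vertices. If $X=\varnothing$, we finish by (B). Otherwise, Lemma~\ref{agree}(i) changes $O(\rho n)$ vertices to give colourings that agree outside $X$ and still extend $\phi$. These are unfrozen, so by (B) we reach them in $O(\rho n)$ steps. In the residual cover on $X$, each list has size at least $sk$ and exceeds the degree by at least an $s$-fraction of its size. So Lemma~\ref{linear} joins the two colourings in $(\frac32+\frac\eps2)|X|$ steps. In total,
\[\dist(\alpha,\beta)\le2\sum_i|Q_i|+(\tfrac32+\tfrac\eps2)|X|+O(\rho n)\le(\tfrac32+\eps)n+\tfrac12q .\tag*{\qed}\]

\section{Few Frozen Colourings}\label{sec:frozen}

We return to arbitrary $+1$-covers. The next lemma refines the comparison with greedy colouring used in~\cite{BBP}. For an ordering $v_1,\dots,v_n$ of the vertices, let $U_i:=\{v_1,\dots,v_i\}$, and define the \emph{gain} of $v_i$ as
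\[g_i:=\max_{u\in N[v_i]}\frac{|N[v_i]\cap U_i|}{|N[u]\cap U_i|}\ge1 .\]

\begin{lem}\label{gain}
For every ordering, the proportion of frozen colourings is at most $1/\prod_ig_i$.
\end{lem}

\begin{proof}
Colour in the order $v_n,\dots,v_1$. There are always at least $|N[v_i]\cap U_i|$ choices for $v_i$. In a frozen colouring, sending each vertex of $N[u]$ to the colour of $L(u)$ that it takes or blocks is a bijection. So for each $u\in N[v_i]$, given the colours outside $U_i$, at most $|N[u]\cap U_i|$ choices for $v_i$ extend to a frozen colouring. Multiply these bounds over $i$.
\end{proof}

\begin{proof}[Proof of the Counting Theorem]
We build initial segments $U$ of two orderings, and complete each arbitrarily.

For the first, let $v$ have degree $\Delta$ and put $H:=G[N[v]]$. This graph is not complete. Let $u$ be a vertex with the most non-neighbours in $H$, say $b\ge1$. Start with these $b$ vertices and then add $v$, which has gain at least $b+1$. As long as some $x\in V(H)\setminus U$ has fewer than $b$ non-neighbours in $U$, add it. Such an $x$ is adjacent to $u$. If it is the $j$th vertex after the first $b$, then comparing with $u$ shows that its gain is at least $(j+1)/j$.

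If we stop with $|U|=b+j$, then the product of the gains is at least $(b+1)(j+1)/2\ge|U|$. Every vertex of $H-U$ now has $b$ non-neighbours in $U$. Every vertex of $U$ has at most $b$ non-neighbours in $H$, and $v$ has none. So $\Delta+1-|U|\le|U|-1$, and Lemma~\ref{gain} gives the bound $2/(\Delta+2)$. If $n<2\Delta$, this also implies the bound $2^{-n/(2\Delta)}$.

For the second ordering, assume $n\ge2\Delta$, and start with any vertex. While some $u$ is at distance $2$ from $U$, add a vertex that is adjacent both to $u$ and to $U$. Its gain is at least $2$, and it enlarges $N[U]$ by at most $\Delta-1$. So this happens at least $(n-\Delta-1)/(\Delta-1)\ge n/(2\Delta)$ times.

Finally, the first bound is $O((\log n)/n)$ when $\Delta\ge n/(2\log_2n)$, and otherwise the second is at most $1/n$.
\end{proof}

\section{Sharpness and Open Questions}\label{sec:sharp}

We first complete the Main Theorem, by extending the twisted covers of complete graphs in~\cite{CCCHK}.

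\begin{example}\label{spiked}
Let $G$ be a spiked clique with $\Delta\ge3$, built on a clique $Q$ of order $p$. Give every vertex of $Q$ the colours $1,\dots,p-1$. A vertex of $Q$ with a leaf also gets the two colours $+$ and $-$, and its leaf gets the list $\{+,-\}$. Every other vertex of $Q$ gets one of $+$ and $-$, chosen so that each sign is in at least two lists on $Q$. Inside $Q$, equal numbers conflict and opposite signs conflict. On an edge to a leaf, equal signs conflict. This is a $+1$-cover.

Every colouring uses exactly one of the two signs on $Q$. To change this sign in one step, the only signed vertex of $Q$ would have to switch from one sign to the other, and its leaf prevents that. For each sign, using it on two vertices of $Q$ leaves a number unused, and so gives an unfrozen colouring. Hence $\hC$ is disconnected.
\end{example}

The constant $\frac32$ in the Large List Theorem is optimal by an example from~\cite{CCC}. In $K_{\Delta,\Delta}$ with $\Delta+1$ colours, exchanging the colours of two monochromatic sides takes at least three steps on each edge of a perfect matching.

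\begin{example}
For the first bound in the Counting Theorem, give $K_\Delta$ the lists $\{1,\dots,\Delta\}$. Add the colour $0$ at one vertex, and attach to it a leaf with list $\{0,1\}$. There are $(3\Delta-1)(\Delta-1)!$ colourings, and $(\Delta-1)!$ of them are frozen.

For the second bound, take $\Delta$ copies of this clique and identify their leaves into one vertex, with list $\{0,\dots,\Delta\}$. Now $n=\Delta^2+1$. There are at most $(\Delta+1)(2\cdot\Delta!)^\Delta$ colourings. At least $\Delta!\,((\Delta-1)!)^\Delta$ are frozen: colour the central vertex $0$ and its neighbours distinctly. So the proportion is at least $2^{-O(n/\Delta)}$.
\end{example}

Our proof of the Large List Theorem moves each vertex of a large clique twice. We have not been able to do better when many such cliques are joined by sparse sets of edges. Thus the best asymptotic constant for all graphs is only shown to lie between $\frac32$ and $2$.

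\begin{question}
Does the Large List Theorem hold without the term $\frac12q$?
\end{question}

A positive answer would prove the $3n/2$ conjecture of~\cite{CCC} asymptotically as $\Delta\to\infty$. For covers the constant is at least $2$, by the examples in~\cite{CCC}, while the Main Theorem gives only some absolute constant.

\begin{question}
Under the hypotheses of the Main Theorem, is $\diam\hC\le(2+o(1))n$ for covers whose smallest list size tends to infinity?
\end{question}

\end{document}
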